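\documentclass[12pt]{iopart}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\usepackage{iopams}
\begin{document}

\title[Multi-field ordinary difference equations]{On the order, integrability and first integrals of some classes of multi-field ordinary difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Svinin constructed four families of $l$-field ordinary difference systems with Lax pairs, labelled by integers $(n,h,l,k,s)$, and left their integrability open. We prove that, outside one degenerate subfamily, each system defines a birational map of explicit dimension, a power of which is a translation on generalized Jacobians. For $l\geq 2$, under two explicit restrictions, we also find the exact number of independent rational first integrals. The spectral curve supplies all of them if and only if $h$ divides $k+1$.
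\end{abstract}

\section{Introduction}

An autonomous system of ordinary difference equations has order $N$ if its general solution is an orbit of a birational map of an $N$-dimensional variety. Its rational first integrals are the rational functions preserved by this map. A Lax pair produces some of them, namely the coefficients of the spectral curve. It does not by itself show that these coefficients are independent, that they suffice to integrate the system, or that there are no other integrals. With several unknown fields even the order is in question, because the equations need not be solvable for the highest shifts.

In \cite{Svinin1} Svinin used two classes of discrete polynomials, $T^k_s$ and $S^k_s$, to construct four families of $l$-field systems with Lax pairs. He showed that they are constraints compatible with reductions of the $n$th discrete KP hierarchy and suggested that they might be completely integrable. Later work has concentrated on the Volterra case $h=n=l=1$. Its first integrals are described in \cite{Svinin2}, where it is also noted that in general one does not know whether the Lax pair gives all of them. The equation with $k=1$ is studied in \cite{Demskoi}, \cite{HKQ}. Hone, Roberts and Vanhaecke \cite{HRV} proved algebraic complete integrability of a family of maps on hyperelliptic Jacobians, and Svinin \cite{Svinin3} identified these maps with some of his equations.

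Our purpose is to treat all four families, with any number of fields, any co-prime $n$ and $h$, and all values of the parameters. One degenerate subfamily, described in section \ref{sect1}, is left out. We prove three theorems.
\begin{enumerate}
\item Each system defines a birational map of a rational variety. Its order is $N=l(sh+kn)$ in three families and $N=l(sh+kn)-2k\min(h,ln)$ in the fourth.
\item Let $d=\gcd(h,k+1)$ and let $g$ be the genus of the spectral curve, given by (\ref{genus}) below. There are $N-g-d+1$ independent first integrals. On their level sets a power of the map is a translation of a generalized Jacobian of dimension $g+d-1$.
\item If $l\geq 2$, $g\geq 1$ and one exceptional value of $k$ is avoided, there are no further independent rational integrals. The spectral curve misses exactly $h-d$ of them.
\end{enumerate}
As an illustration, take the two-field system
\begin{equation}
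v_2(i+3)=v_2(i),\qquad v_1(i)u_2(i+7)=u_2(i)v_1(i+5),
\label{example}
\end{equation}
where $v_1(i)=u_1(i)+u_1(i+3)$ and $v_2(i)=u_2(i)+u_2(i+3)+u_1(i)u_1(i+4)$. It has order $14$ and is linearized on Jacobians of genus $5$. It has exactly nine independent rational integrals, and only seven come from the spectral curve.

In section \ref{sect1} we write the four families in a common form and find their order. In section \ref{sect2} we describe the spectral curves and linearize the maps. In section \ref{sect3} we prove that the list of integrals is complete and give examples. We work over $\mathbb{C}$. A point is called very general if it lies outside a countable union of proper closed subsets.

\section{The discrete systems and their order}
\label{sect1}

The goal of this section is to construct the phase space. We do so by ordering the variables in such a way that the equations become linear in the extreme ones.

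\subsection{Four types of discrete systems}

Let $n,h,l,k,s$ be positive integers with $\gcd(n,h)=1$. Choose $\varepsilon=\pm1$ and $m=\pm s$, and put
\[
a=\varepsilon h,\qquad \nu=\varepsilon n,\qquad b=ma,\qquad c(x)=1+\sum_{1\leq q\leq k/h}c_qx^q,
\]
where the $c_q$ are fixed constants. Let $\Lambda f(i)=f(i+1)$. We identify an operator $\sum f_p(i)\Lambda^p$ with the matrix having $f_p(i)$ in position $(i,i+p)$. Define
\begin{equation}
\fl
L=\sum_{j=0}^lu_j(i)\Lambda^{a+jn},\qquad
L^mc(L^{\nu})=\sum_{j\geq0}v_j(i)\Lambda^{b+jn},\qquad
M=\sum_{j=0}^kv_j(i)\Lambda^{b+jn},
\label{LM}
\end{equation}
where $u_0=v_0=1$ and inverses are expanded in ascending powers of $\Lambda$. The $v_j$ are discrete polynomials in the fields $u_1,\ldots,u_l$. The system to be studied is
\begin{equation}
ML-LM=0.
\label{system}
\end{equation}
Since $L^mc(L^\nu)$ commutes with $L$, it consists of $l$ equations $\mathcal{E}_j(i)=0$, where $\mathcal{E}_j(i)$ is the coefficient of $\Lambda^{a+b+(k+j)n}$ and $1\leq j\leq l$. The first of them is
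\begin{equation}
\mathcal{E}_1(i)=v_{k+1}(i+a)-v_{k+1}(i)=0.
\label{first}
\end{equation}

We say that the system is of type I, II, III or IV when $(\varepsilon,m)$ equals $(1,s)$, $(1,-s)$, $(-1,-s)$ or $(-1,s)$, respectively. These are the four families of \cite{Svinin1} after the substitutions $z=1$ and $i\mapsto-i$. In the notation used there, $L$ is the $l$-reduced operator $\mathcal{T}_1$ for $\varepsilon=1$ and $\mathcal{S}_1$ for $\varepsilon=-1$. The operator $M$ is $(\tilde{\mathcal{T}}_s)_{+,k}$ for $b>0$ and $(\tilde{\mathcal{S}}_s)_{+,k}$ for $b<0$. Thus $v_j$ is $\tilde{T}^j_s$ or $\tilde{S}^j_s$, up to sign and a change of argument. As $\tilde{\mathcal{S}}_s$ is a combination of positive powers of $\mathcal{S}_1$, we have $c_q=0$ whenever $b<0$ and $qn\geq s$.\footnote{The condition is printed in \cite{Svinin1} as $s-jn\leq1$. We read it as $s-jn\geq 1$.}

Throughout the paper we assume that
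\begin{equation}
k<sl\;\;\mbox{in types I and IV},\qquad ln\neq h\;\;\mbox{in type IV}.
\label{assume}
\end{equation}
The first condition loses nothing. If $k\geq sl$, the term $L^s$ is not truncated and drops out of (\ref{system}). What remains is an identity, a periodicity condition, or a system with smaller $k$. The second condition excludes the subfamily $n=1$, $h=l$ of type IV, which contains systems of no finite order. Indeed, for $k=sl-1$ and $c=1$ one has there $M=L^s-u_l^s$. A constant $u_l$ with arbitrary $u_1,\ldots,u_{l-1}$ is then a solution.

\subsection{Regular solutions}

The operators $\Lambda^{a+jn}M$, $1\leq j\leq l$, and $\Lambda^{b+jn}L$, $1\leq j\leq k$, involve only the powers $\Lambda^{a+b+pn}$ with $1\leq p\leq k+l$. Their coefficients form a square Sylvester matrix, whose determinant we denote by $\Delta(i)$. We call a solution {\em regular} if $u_l(i)v_k(i)\Delta(i)\neq0$ for all $i$.

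\begin{lem}\label{lem1}
For every $c$ there is a constant solution with $u_1u_lv_kv_{k+1}\neq0$ for which $U(\zeta)=\sum_{j\leq l}u_j\zeta^j$ and $V(\zeta)=\sum_{j\leq k}v_j\zeta^j$ are co-prime. It is regular.
\end{lem}
\textbf{Proof.} Any constants solve (\ref{system}), and $\Delta$ is then the resultant of $U$ and $V$ up to sign. Take $U=(1+\tau\zeta)^l$ with $\tau$ large. Rescaling $\zeta$ replaces $U$ by $(1+\zeta)^l$ and $c(x)$ by $c(\tau^{-h}x)$. The conditions are open, so it suffices to check them for $U=(1+\zeta)^l$ and $c=1$. In this case
\[
v_j={lm\choose j},\qquad V(-1)=(-1)^k{lm-1\choose k}.
\]
For $j\leq k+1$ these numbers are nonzero, because either $lm<0$ or $k<lm$. \opensquare

The {\em reflection}, which moves the matrix entry $(p,q)$ to $(-q,-p)$, is an anti-automorphism fixing $\Lambda$. It therefore takes solutions to solutions.

\begin{lem}\label{lem2}
For a regular solution, let $M\xi=L\eta$, where $\xi$ and $\eta$ are finitely supported sequences and the support of $\xi$ has diameter less than $ln$. Then $\xi=\eta=0$. Moreover, the reflected solution is regular.
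\end{lem}
\textbf{Proof.} If $L\chi=M\chi=0$, the Sylvester matrix at $i$ annihilates the vector with entries $\chi(i+a+b+pn)$, so $\chi=0$.

Since $u_0$ and $u_l$ never vanish, $L$ has an inverse $L_+^{-1}$ on sequences with support bounded above, and an inverse $L_-^{-1}$ on those with support bounded below. Both commute with $M$. The sequence $\chi=L_+^{-1}\xi-L_-^{-1}\xi$ satisfies $L\chi=0$ and $M\chi=\eta-\eta=0$. Hence $\chi=0$, and $L_+^{-1}\xi$ has finite support. But $L$ maps a nonzero finitely supported sequence to one whose support has diameter at least $ln$. Thus $\xi=0$, and then $\eta=0$.

A relation between the rows of a Sylvester matrix of the reflected solution is a relation $M\xi=L\eta$ with $\xi$ supported on $l$ points spaced by $n$. It is therefore trivial. \opensquare

\subsection{The phase space}

Put $\vartheta=\min(n,h/l)$ in type IV and $\vartheta=0$ otherwise. With $K=k+j$, define lower and upper weights by
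\begin{eqnarray*}
\fl
w_-(u_p(i))=i+p\vartheta, &\qquad& w_+(u_p(i))=i+p(n-\vartheta),\\
\fl
w_-(\mathcal{E}_j(i))=i+\min(b,0)+K\vartheta, &\qquad& w_+(\mathcal{E}_j(i))=i+\max(b,0)+K(n-\vartheta).
\end{eqnarray*}

\begin{pro}\label{pro1}
An equation of upper weight $\tau$ contains only variables of upper weight at most $\tau$, and it has total degree at most one in those of upper weight $\tau$. The matrix of coefficients of these variables in the equations of upper weight $\tau$ is square, and it is invertible on every regular solution. The same holds for lower weights, with `at least $\tau$' in place of `at most $\tau$'.
\end{pro}
\textbf{Proof.} The reflection sends $u_p(i)$ to $u_p(-i-a-pn)$ and $\mathcal{E}_j(i)$ to $-\mathcal{E}_j(-i-a-b-Kn)$. It replaces $w_\pm$ by $-a-w_\mp$. By lemma \ref{lem2} it is enough to treat one of the two weights in each case.

{\em Type I (upper weight) and type IV with $ln<h$ (lower weight).} The monomials of $\mathcal{E}_j(i)$ correspond to paths from $i$ to $i+a+b+Kn=\tau+a$. A step from $i'$ to $i'+a+pn$ contributes $u_p(i')$, whose weight is $i'+pn$. All steps increase the position in type I and decrease it in type IV. This gives the inequality, with equality only for the last step.

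The variables of weight $\tau$ are the $l$ nonconstant entries of column $\tau+a$ of $L$. The equations of weight $\tau$ are the entries of the same column of $ML-LM$ that do not vanish identically. Let $\xi$ be a variation of these variables, and let $\eta$ be the resulting variation of this column of $M$. Both matrices are strictly triangular in the same direction, so this column of $ML-LM$ varies by $M\xi-L\eta$. If this is zero, then $\xi=0$ by lemma \ref{lem2}.

{\em Types II and III (upper weight).} Put $A_\alpha=\sum_pu_p(i-\alpha a)\Lambda^{pn}$, $s'=s-q\nu$ and $k'=k-qh$, and let $c_0=1$. The term $c_qL^{-s'}$ of $L^mc(L^\nu)$ contributes to $\mathcal{E}_j(i)$ the coefficient of $\Lambda^{(K-qh)n}$ in
\[
c_q\left\{(A_1^{-1}\cdots A_{s'}^{-1})_{\leq k'}A_{s'}-A_0(A_0^{-1}\cdots A_{s'-1}^{-1})_{\leq k'}\right\},
\]
where the subscript denotes truncation after $\Lambda^{k'n}$. In a monomial, a variable coming from $A_\alpha^{\pm1}$ has upper weight $i-\alpha a+K'n$. Here $K'$ is the sum of the subscripts $p$ of the variables up to and including this one. We have $K'\leq K-qh$, with equality only for the last variable.

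In type III this weight is at most $i+s'h+(K-qh)n=\tau$. Equality holds only for the variable taken from the explicit factor $A_{s'}$. The coefficient of this variable $u_p$ in $\mathcal{E}_j(i)$ is $v_{k+j-p}(i)$ for $j\leq p\leq k+j$, and zero otherwise. The matrix is triangular, with values of $v_k$ on the diagonal.

In type II the weight is at most $i+Kn=\tau$. Equality holds only for the last variable, and only when $q=\alpha=0$. Such monomials come from $-A_0(A_0^{-1})_{\leq k}$. A variation $\xi$ of column $\tau$ of $A_0$ changes column $\tau$ of $A_0(A_0^{-1})_{\leq k}$ by $\xi+A_0\eta$, with $\eta$ finitely supported. The coefficients of $\Lambda^{pn}$, $p\leq k$, in this product are constant. So a vector in the kernel of our matrix satisfies $\xi=-A_0\eta$. Its support has diameter less than $ln$, which forces $\xi=0$.

{\em Type IV with $ln>h$ (upper weight).} Consider paths again. Suppose that a step $u_p$ is preceded by $\alpha$ steps whose subscripts add up to $K'$. Since $K'\leq l\alpha$, its upper weight is
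\[
i-\alpha h+K'n+p(n-\vartheta)\leq i+(K'+p)(n-\vartheta)\leq\tau .
\]
Equality requires $K'=l\alpha$ and $K'+p=K$. Hence the monomial comes from $L^s$, and its $s+1$ subscripts are $(l,\ldots,l,p,0,\ldots,0)$ with $p\equiv k+j$ modulo $l$. The last $s$ subscripts add up to $\max(K-l,0)\leq k$, so this path occurs in $LM$. The first $s$ add up to $\min(K,sl)>k$, so it does not occur in $ML$. Each equation thus has exactly one variable of its own upper weight, with minus a product of values of $u_l$ as coefficient. This correspondence between equations and variables is bijective. \opensquare

\begin{thm}\label{thm1}
There are an irreducible rational variety $X$ of initial data, of dimension
\begin{equation}
N=l(sh+kn)-2kl\vartheta,
\label{order}
\end{equation}
and a birational map $\sigma$ of $X$ which represents the shift $i\mapsto i+1$. A regular solution of (\ref{system}) is determined by its initial data in $X$. A very general point of $X$ is the initial data of a regular solution.
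\end{thm}
\textbf{Proof.} For integers $t_1$ and $t_2$ with $t_2-t_1$ large, take all variables and equations with $w_-\geq t_1$ and $w_+\leq t_2$. By proposition \ref{pro1} these equations involve only these variables. Let $X(t_1,t_2)$ be the set of their solutions at which, for every $\tau$, the chosen equations of upper weight $\tau$ have linearly independent rows in the matrix of proposition \ref{pro1}. It contains the restriction of every regular solution, so it is nonempty by lemma \ref{lem1}.

Adding the variables in order of increasing upper weight presents $X(t_1,t_2)$ as a tower of affine bundles over open subsets. Hence it is irreducible and rational, and its dimension is the number of variables minus the number of equations.

A field or an equation having weights $w_\pm$ at $i=0$ is chosen $t_2-t_1+1+\lfloor w_-\rfloor-\lceil w_+\rceil$ times. The matrices in proposition \ref{pro1} are square, so the fractional parts cancel in the difference. The dimension is therefore
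\[
\sum_{j=1}^l\left\{sh+(k+j)(n-2\vartheta)\right\}-\sum_{p=1}^lp(n-2\vartheta)=N.
\]

The projections of $X(t_1,t_2+1)$ to $X(t_1,t_2)$ and to $X(t_1+1,t_2+1)$ are injective where the relevant matrices of proposition \ref{pro1} are invertible. They are thus birational. The shift identifies both targets with $X=X(t_1,t_2)$, and this defines $\sigma$. Iterating $\sigma^{\pm1}$ makes every $u_p(i)$ a rational function on $X$. The functions $u_l(i)v_k(i)\Delta(i)$ are nonzero by lemma \ref{lem1}, so a very general point gives a regular solution. Uniqueness follows from proposition \ref{pro1}. \opensquare

\subsection{Bibliographical remarks}

For $l=1$ and types I and II, the order $sh+kn$ can be read off the equation and is given in \cite{Svinin1}. Assigning weights to both equations and unknowns is the classical device behind Jacobi's bound for the order of a differential system. The work in proposition \ref{pro1} lies in proving that the extreme matrices do not degenerate.

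\section{Linearization on generalized Jacobians}
\label{sect2}

In this section we build an $N$-dimensional family of regular solutions from algebraic curves. By theorem \ref{thm1} it will be dense in the phase space. We use the numbers
\[
d=\gcd(h,k+1),\qquad e=\gcd(n,s),\qquad d'=\gcd(h+l\nu,k-lm),
\]
\begin{equation}
\delta=d+le+d'-1,\qquad g=\frac{N-h-\delta}{2}+1.
\label{genus}
\end{equation}
We also use the following fact \cite{CFHR}. On an integral projective curve of arithmetic genus $g$, a line bundle of degree at least $2g$ is nonspecial and globally generated. If its degree is at least $2g+1$, it is very ample.

\subsection{Spectral curves}

The constant solution of lemma \ref{lem1} defines a rational curve
\begin{equation}
x=\zeta^hU(\zeta)^\nu,\qquad y=V(\zeta)U(\zeta)^{-m}
\label{rational}
\end{equation}
in the torus $(\mathbb{C}^*)^2$. The total orders of $(x,y)$ at $\zeta=0$, at the roots of $U$, at the roots of $V$ and at $\zeta=\infty$ are, respectively,
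\[
\fl
\omega_O=(h,0),\qquad \omega_P=l(\nu,-m),\qquad \omega_Q=(0,k),\qquad \omega_R=(-h-l\nu,\,lm-k).
\]
By (\ref{assume}) these vectors lie on four different rays. Take a smooth projective toric surface whose fan contains these rays. Let $E_P$, $E_Q$, $E_R$ be the boundary curves corresponding to the last three.

Near the point $(x,y)=(0,1)$ use the coordinates $x$ and $y'=y-c(x)$. Perform blow-ups, toric in these coordinates, until a curve $E_O$ appears on which $x$ and $y'$ have orders $h/d$ and $(k+1)/d$. Call the resulting surface $\Sigma$, and call the complement of the torus in it the boundary. Let $\Gamma$ be the closure of (\ref{rational}) in $\Sigma$.

\begin{pro}\label{pro2}
We have $\Gamma^2=2g-2+\delta$. The linear system $|\Gamma|$ has no base points and has dimension $g+\delta-1$. Its general member is a smooth irreducible curve of genus $g$. It meets $E_O$, $E_P$, $E_Q$, $E_R$ transversally in $d$, $le$, $k$, $d'$ points, respectively, and meets no other boundary curve.
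\end{pro}
\textbf{Proof.} Points of the $\zeta$-line with the same image in the normalization of $\Gamma$ have order vectors on the same ray. So the map to the normalization is totally ramified at $0$ and $\infty$, and is equivalent to $\zeta\mapsto\zeta^p$. As $x=\zeta^h(1+\nu u_1\zeta+\cdots)$ with $u_1\neq0$, we have $p=1$. Thus (\ref{rational}) is birational onto its image.

It follows that the edges of the Newton polygon of the curve are the four vectors $\omega$ turned through a right angle. The self-intersection of the curve on the toric surface is twice the area of this polygon. For three counterclockwise consecutive vectors, this is $\det(\omega_1,\omega_2)+\det(\omega_1,\omega_3)+\det(\omega_2,\omega_3)$. We find
\[
\begin{array}{lll}
\mbox{type I} & (\omega_P,\omega_O,\omega_Q) & lsh+lkn+hk,\\
\mbox{type II} & (\omega_O,\omega_P,\omega_Q) & lsh+lkn+hk,\\
\mbox{type III} & (\omega_O,\omega_Q,\omega_P) & lsh+lkn+hk,\\
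\mbox{type IV},\ ln<h\quad & (\omega_P,\omega_O,\omega_Q)\quad & lsh-lkn+hk,\\
\mbox{type IV},\ ln>h & (\omega_Q,\omega_P,\omega_O) & lsh+lkn-hk.
\end{array}
\]
In each case the result is $N+hk$.

The only branch through $(0,1)$ is the one at $\zeta=0$, where $x=\zeta^h+\cdots$ and $y'=-v_{k+1}\zeta^{k+1}+\cdots$. After the blow-ups it meets only $E_O$, with multiplicity $d$. Its local equation has order $h(k+1)/d$ along $E_O$. Hence
\[
\Gamma^2=N+hk-h(k+1)=N-h=2g-2+\delta.
\]
The form $\mathrm{d}x\wedge\mathrm{d}y/(xy)=(y'/y)\,\mathrm{d}x\wedge\mathrm{d}y'/(xy')$ has simple poles on $E_P$, $E_Q$, $E_R$ and has order $(k+1)/d-1$ on $E_O$. Therefore
\[
K_\Sigma\cdot\Gamma=-le-k-d'+(k+1-d)=-\delta.
\]
By adjunction, $\Gamma$ has arithmetic genus $g$.

Since $\delta\geq2$, the bundle $\mathcal{O}_\Gamma(\Gamma)$ is globally generated and has $g+\delta-1$ independent sections. They extend to $\Sigma$ because $H^1(\mathcal{O}_\Sigma)=0$. This gives the dimension and the absence of base points. The general member is irreducible because $\Gamma$ is integral. The rest follows from Bertini's theorem. \opensquare

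\subsection{Wave functions}

Let $C$ be a general member of $|\Gamma|$. A {\em marking} of $C$ consists of
\begin{itemize}
\item a numbering $O_j$, $j\in\mathbb{Z}/d$, of $C\cap E_O$;
\item a numbering $R_j$, $j\in\mathbb{Z}/d'$, of $C\cap E_R$;
\item a partition of $C\cap E_P$ into divisors $P_j$, $j\in\mathbb{Z}/e$, of degree $l$.
\end{itemize}
Put $Q=C\cap E_Q$. Define $O^{(p)}$ for $p\in\mathbb{Z}$ by $O^{(0)}=0$ and $O^{(p+1)}=O^{(p)}+O_p$, and define $P^{(p)}$ and $R^{(p)}$ in the same way. To $\gamma\in\mathbb{Z}^3$ we attach a divisor of degree zero and an integer:
\[
\fl
D(\gamma)=O^{(\gamma_1)}+P^{(\gamma_2)}+\gamma_3Q-R^{(\gamma_1+l\gamma_2+k\gamma_3)},\qquad
\iota(\gamma)=n\gamma_1-a\gamma_2-b\gamma_3.
\]
The map $\iota$ is onto $\mathbb{Z}$. Its kernel is generated by $\gamma_x=(h,\nu,0)$ and $\gamma_y=(0,-m,1)$. The orders of $x$ and $y$ on the boundary curves give
\begin{equation}
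D(\gamma+\gamma_x)=D(\gamma)+\mathrm{div}\,x,\qquad D(\gamma+\gamma_y)=D(\gamma)+\mathrm{div}\,y.
\label{div}
\end{equation}
At each $O_j$ the function $y-c(x)$ has a zero of order exactly $(k+1)/d$.

{\em Spectral data} consist of a marked curve, a line bundle $\mathcal{L}$ of degree $g$ on it, and nonzero elements $\rho_p$, $p\in\mathbb{Z}$, of the fibres of $\mathcal{L}(-O^{(p)})$ at $O_p$, subject to $\rho_{p+h}=x\rho_p$. Up to isomorphism the $\rho_p$ contribute $h-1$ parameters. So the spectral data form a variety of pure dimension
\begin{equation}
(g+\delta-1)+g+(h-1)=N.
\label{count}
\end{equation}

Take $\mathcal{L}$ very general, so that $H^0(\mathcal{L}(-D(\gamma)-Z))=0$ for all $\gamma$ and all boundary points $Z$ of $C$. By the Riemann--Roch theorem, $\mathcal{L}$ has a rational section $\psi_\gamma$ with $\mathrm{div}\,\psi_\gamma\geq D(\gamma)$, unique up to a factor. Equality holds at every boundary point. Normalize $\psi_\gamma$ so that its leading coefficient at $O_{\gamma_1}$ is $\rho_{\gamma_1}$. By (\ref{div}) and $y(O_j)=1$,
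\begin{equation}
\psi_{\gamma+\gamma_x}=x\psi_\gamma,\qquad \psi_{\gamma+\gamma_y}=y\psi_\gamma.
\label{period}
\end{equation}
Let $\mathbf{e}_1,\mathbf{e}_2,\mathbf{e}_3$ be the standard basis of $\mathbb{Z}^3$.

\begin{pro}\label{pro3}
There are unique coefficients such that
\begin{equation}
\fl
\psi_{\gamma+\mathbf{e}_2}=\sum_{j=0}^lu_j(\iota(\gamma)-a)\psi_{\gamma+j\mathbf{e}_1},\qquad
\psi_{\gamma+\mathbf{e}_3}=\sum_{j=0}^kv_j(\iota(\gamma)-b)\psi_{\gamma+j\mathbf{e}_1}.
\label{linear}
\end{equation}
They are related as in (\ref{LM}) and form a regular solution of (\ref{system}). For this solution
\begin{equation}
v_{k+1}(\iota(\gamma)-b)\,\rho_{\gamma_1+k+1}=-(y-c(x))\,\rho_{\gamma_1}.
\label{hidden}
\end{equation}
The solution determines the spectral data.
\end{pro}
\textbf{Proof.} The sections $\psi_{\gamma+j\mathbf{e}_1}$ are triangular with respect to vanishing at the points $O_p$, so they are linearly independent. Those with $0\leq j\leq l$ form a basis of the space of sections with divisor at least $D(\gamma)-R^{(r+l)}+R^{(r)}$, where $r=\gamma_1+l\gamma_2+k\gamma_3$. This space contains $\psi_{\gamma+\mathbf{e}_2}$, which gives the first expansion. Comparison at $O_{\gamma_1}$ and $R_{r+l-1}$ gives $u_0=1$ and $u_l\neq0$. The second expansion, with $v_0=1$ and $v_k\neq0$, is obtained in the same way. By (\ref{period}) the coefficients depend only on $\iota(\gamma)$. Form $L$ and $M$ from them. Expanding $\psi_{\gamma+\mathbf{e}_2+\mathbf{e}_3}$ in two ways gives $LM=ML$.

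Next we show that $M$ is the required truncation. By triangularity, every collection of Laurent expansions of sections of $\mathcal{L}$ at $O_0,\ldots,O_{d-1}$ is a unique series in the $\psi_{\gamma+j\mathbf{e}_1}$, with $j$ bounded below. The transition from this basis to the one at $\gamma+\mathbf{e}_2$ is given by $L$. Hence the transition to $\gamma+p\mathbf{e}_2$ is given by $L^p$, for every $p\in\mathbb{Z}$. So row $\iota(\gamma)-b$ of $M-L^mc(L^\nu)$ lists the coefficients of
\[
\psi_{\gamma+\mathbf{e}_3}-\sum_{q\geq0}c_q\psi_{\gamma+m\mathbf{e}_2+q\gamma_x}=(y-c(x))\psi_{\gamma+m\mathbf{e}_2}.
\]
At the points $O_p$ the right-hand side has divisor $O^{(\gamma_1+k+1)}$. Its series therefore begins at $j=k+1$. This proves (\ref{LM}), and the leading coefficient gives (\ref{hidden}).

A relation between the rows of a Sylvester matrix gives a section
\[
\varphi=\sum_{j=1}^l\xi_j\psi_{\gamma+\mathbf{e}_3+j\mathbf{e}_1}=\sum_{j=1}^k\eta_j\psi_{\gamma+\mathbf{e}_2+j\mathbf{e}_1}.
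\]
The two expressions together imply $\mathrm{div}\,\varphi\geq D(\gamma+\mathbf{e}_2+\mathbf{e}_3)+O_{\gamma_1}$. Hence $\varphi=0$ and the relation is trivial. The solution is regular.

It remains to recover the data. At a point of $C$ in the torus choose $\lambda$ with $\lambda^\nu=x$, and put $\mu=y\lambda^m$. By (\ref{period}) and (\ref{linear}), the sequence $\Psi(\iota(\gamma))=\lambda^{-\gamma_2}\mu^{-\gamma_3}\psi_\gamma/\psi_0$ is well defined and satisfies $L\Psi=\lambda\Psi$ and $M\Psi=\mu\Psi$. For very general $\lambda$ the kernel of $L-\lambda$ has dimension $h+ln$ if $\varepsilon=1$, and $\max(h,ln)$ if $\varepsilon=-1$. This is also the degree of $x$ on $C$. The points above $x$ have different values of $\mu$. Hence $M$ has simple spectrum on this kernel, and $C$ is the spectral curve
\begin{equation}
\det\left(\mu-M|_{\ker(L-\lambda)}\right)=0,\qquad x=\lambda^\nu,\quad y=\mu\lambda^{-m}.
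\label{spectral}
\end{equation}
The eigenvectors then determine all the functions $\psi_\gamma/\psi_0$. Their orders at the boundary points give $D(\gamma)$, and so the marking. The sections $\psi_{j\mathbf{e}_1}$, $0\leq j\leq g$, span the sections of the globally generated bundle $\mathcal{L}(R^{(g)})$. So $\mathrm{div}\,\psi_0$ is the least divisor bounding the poles of the $\psi_{j\mathbf{e}_1}/\psi_0$ in the torus. This determines $\mathcal{L}$, and the leading coefficients determine the $\rho_p$. \opensquare

\subsection{The shift as a translation}

Let $J$ be the generalized Jacobian of $C$ with modulus $O_0+\cdots+O_{d-1}$. It is the group of line bundles of degree zero trivialized at the points $O_j$. It is an extension of $\mathrm{Jac}(C)$ by $(\mathbb{C}^*)^d/\mathbb{C}^*$, so $\dim J=g+d-1$. Put $t=\mathrm{lcm}(h,d')$ and
\[
\mathcal{M}=\mathcal{O}_\Sigma\left(\frac{t}{d'}E_R-\frac{t}{d}E_O\right).
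\]
The function $x^{t/h}$ trivializes $\mathcal{M}|_C$ at the points $O_j$. This defines an element $\Xi\in J$.

\begin{thm}\label{thm2}
The phase space $X$ is birational to the variety of spectral data. The marked curve and the values $v_{k+1}(0),\ldots,v_{k+1}(h-1)$ define a rational fibration of $X$ whose general fibre is birational to $J$. The map $\sigma^{nt}$ preserves these fibres and acts on them as translation by $\Xi$.

The coefficients of the spectral curve give exactly $g+\delta-1$ independent first integrals. The elementary symmetric functions of $v_{k+1}(0),\ldots,v_{k+1}(h-1)$ give exactly $h-d$ more. The total is $N-\dim J$.
\end{thm}
\textbf{Proof.} The coefficients in (\ref{linear}) depend rationally on the spectral data. By proposition \ref{pro3} they define a rational map to $X$ which is injective on very general points. By (\ref{count}) and theorem \ref{thm1}, every component of the variety of spectral data dominates $X$. So there is only one component, and the map is birational. In particular, the variety of marked curves is irreducible.

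The group $J$ acts freely on the pairs $(\mathcal{L},\rho)$ by tensor product. Two pairs lie in one orbit exactly when the ratio $\rho'_p/\rho_p\in(\mathcal{L}'\otimes\mathcal{L}^{-1})|_{O_p}$ depends only on $p$ modulo $d$. This ratio always has period $h$. By (\ref{hidden}) it has period $k+1$ exactly when the two solutions have the same $v_{k+1}$. Since $d=\gcd(h,k+1)$, the fibres are the orbits of $J$.

The shift by $nt=\iota(t\mathbf{e}_1)$ replaces $\psi_\gamma$ by $\psi_{\gamma+t\mathbf{e}_1}$. As $d$ and $d'$ divide $t$, the marking is unchanged. The bundle becomes $\mathcal{L}(-D(t\mathbf{e}_1))=\mathcal{L}\otimes\mathcal{M}$, and $\rho_p$ becomes $x^{t/h}\rho_p$. This is the action of $\Xi$.

The curve (\ref{spectral}) is invariant under $\sigma$ and ranges over a dense subset of $|\Gamma|$. This gives $g+\delta-1$ integrals. By (\ref{first}), $\sigma$ permutes the $h$ values of $v_{k+1}$ cyclically, so their symmetric functions are integrals. Together with the curve they determine the fibre up to finitely many choices. The number of independent integrals obtained is thus $N-\dim J$, which equals $(g+\delta-1)+(h-d)$ by (\ref{count}). \opensquare

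\subsection{Bibliographical remarks}

The spectral parameters of \cite{Svinin1} are related to ours by $x=z^{-h}$ and $y=w/z^k$. The construction of commuting difference operators from curves is due to Krichever \cite{Krichever} and Mumford \cite{Mumford}. Curves on toric surfaces with numbered boundary points are the spectral data of Goncharov and Kenyon \cite{GK}. Our $D(\gamma)$ is a version of Fock's discrete Abel map \cite{Fock}, which also linearizes cluster transformations \cite{GI}. For the present systems one must in addition impose that $M$ is a truncation of a prescribed function of $L$. This is done by the blow-ups at $(0,1)$, which for $h\geq2$ resolve a singular point common to all the spectral curves.

\section{Completeness of the first integrals}
\label{sect3}

Here we show that the multiples of $\Xi$ are Zariski dense in $J$, which rules out further integrals. In the next subsection we assume
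\begin{equation}
l\geq2,\qquad g\geq1,\qquad k\neq lm-1.
\label{assume2}
\end{equation}
The last condition is automatic in types II and III.

\subsection{The Jacobian of the generic spectral curve}

Let $W=H^0(\mathcal{O}_\Sigma(\Gamma))$ and let $\phi$ be the corresponding morphism to projective space. Let $\Sigma^\circ$ be the preimage of the largest open set over which $\phi$ is a closed embedding.

Since $l\geq2$, we have $\delta\geq3$. Hence $\phi$ embeds every integral member of $|\Gamma|$. Such a member is the full preimage of a hyperplane, so the fibres of $\phi$ through its points are reduced points. Thus it lies in $\Sigma^\circ$. The closed set $\phi(\Sigma\setminus\Sigma^\circ)$ misses a hyperplane and is therefore finite. We write $C_{\rm gen}$ for the generic member of $|\Gamma|$, a curve over the field $\mathbb{C}(W)$.

\begin{lem}\label{lem3}
The Jacobian of $C_{\rm gen}$ has no nonzero proper abelian subvariety defined over $\mathbb{C}(W)$.
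\end{lem}
\textbf{Proof.} Consider the triples $(F,p,q)$ with $F\in W$, distinct $p,q\in\Sigma^\circ$ and $F(p)=F(q)=0$. They form a vector bundle over an open subset of $\Sigma\times\Sigma$. As $\Sigma$ is rational, the Picard group of this bundle is generated by pullbacks from the two factors. The generic fibre of its projection to $W$ is $C_{\rm gen}\times C_{\rm gen}$ without the diagonal.

It follows that every divisor on $C_{\rm gen}\times C_{\rm gen}$ is equivalent to a multiple of the diagonal plus pullbacks from the factors. Such a divisor acts on the Jacobian as an integer. Every endomorphism defined over $\mathbb{C}(W)$ has a nonzero multiple induced by such a divisor, as one sees by summing Galois conjugates. Poincar\'e's reducibility theorem completes the proof. \opensquare

\begin{lem}\label{lem4}
The restriction of $\mathcal{M}$ to $C_{\rm gen}$ has infinite order.
\end{lem}
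\textbf{Proof.} Suppose that $\mathcal{M}^j$, $j\geq1$, is trivial on $C_{\rm gen}$. It is then trivial on all smooth members.

We first reduce to $c=1$. Replacing $c(x)$ by $c(\tau x)$ gives a smooth family of surfaces, which are isomorphic for $\tau\neq0$ by rescaling $x$. The class of $\Gamma$ is constant in this family, being fixed by its intersections with the boundary curves. By proposition \ref{pro2}, $\dim W$ is constant. So the smooth members at $\tau=0$ are limits of smooth members at $\tau\neq0$, and $\mathcal{M}^j$ is trivial on them too. Assume from now on that $c=1$.

Let $I=\{(F,p)\in W\times\Sigma^\circ:F(p)=0\}$. This is a vector bundle over $\Sigma^\circ$. We claim that the pullback to $I$ of any irreducible hypersurface $Z\subset W$ is a reduced irreducible divisor.

If $Z$ is the hyperplane of sections vanishing at a point of $\Sigma\setminus\Sigma^\circ$, its pullback is a subbundle of $I$, and the claim holds. Otherwise the general curve of $Z$ lies in $\Sigma^\circ$, and it suffices to show that this curve is integral. If it is smooth, this holds because all members of $|\Gamma|$ are connected. If it is singular, then $Z$ lies in the closure of the set of sections singular at some point of $\Sigma^\circ$. That closure is a proper subset of $W$. It is irreducible, being dominated by a vector bundle over $\Sigma^\circ$, so it equals $Z$. It contains the equation of $\Gamma$, because $\Gamma\subset\Sigma^\circ$ is rational and has arithmetic genus $g\geq1$. Since $\Gamma$ is integral, so is the general curve of $Z$. The claim is proved.

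A prime divisor of $I$ which does not dominate $W$ dominates a hypersurface, so by the claim it is principal. Hence $\mathcal{M}^j$ is trivial on $I$, and so on $\Sigma^\circ$. There is thus a rational function $G$ whose divisor on $\Sigma^\circ$ is a nonzero combination of $E_O$ and $E_R$.

Next, $\Sigma^\circ$ contains all but finitely many points of the torus. Indeed, for $c=1$ the scalings of $x$ act on $\Sigma$ and preserve $\Sigma^\circ$. A curve outside $\Sigma^\circ$ which meets the torus must then be given by $y=y_0\neq0$, and it must be disjoint from $\Gamma$. Consider the polynomial $V-y_0U^s$ if $m>0$, and $VU^s-y_0$ if $m<0$. Its degree is $sl$ or $k+sl$, respectively, and exceeds $k+1$ by (\ref{assume}) and (\ref{assume2}). Its order at $\zeta=0$ is at most $k+1$. So it has a nonzero root, which is not a root of $U$ or $V$. Hence $\Gamma$ meets $y=y_0$, and no such curve exists.

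Thus $G$ has no zeros or poles in the torus, and is a constant times $x^\alpha y^\beta$. Its orders on $E_Q$ and $E_P$ vanish, so $\beta=\alpha=0$. This is a contradiction. \opensquare

\begin{lem}\label{lem5}
On a very general marked curve, no nonzero divisor $\sum m_jO_j$ is principal.
\end{lem}
\textbf{Proof.} We may assume $d\geq2$. If the lemma fails, a single relation holds on all marked curves, because they form an irreducible variety. Its coefficients add up to zero, so two of them differ. Subtract from it the relation for the marking in which the two corresponding points are transposed. We obtain an integer $j\neq0$ such that $j(O-O')$ is principal for any two points $O,O'$ of $C\cap E_O$.

Let $\ell$ be a general tangent line of the curve $\phi(E_O)$, which has degree $d\geq2$. In characteristic zero the tangent lines do not all pass through one point, so $\ell$ misses $\phi(\Sigma\setminus\Sigma^\circ)$. It is also not contained in $\phi(\Sigma)$. Otherwise it would be a moving smooth rational curve on $\Sigma$, with $\ell^2\geq0$ and $(K_\Sigma+\Gamma)\cdot\ell=-1-\ell^2<0$. This is impossible, since $h^0(K_\Sigma+\Gamma)=g\geq1$.

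A general hyperplane through $\ell$ therefore cuts out a smooth member of $|\Gamma|$. Away from $\ell$ this is Bertini's theorem, and at the finitely many points on $\ell$ the hyperplane does not contain the tangent plane. This member is tangent to $E_O$. On general curves tending to it, two distinct points $O,O'$ come together. Their difference is a $j$-torsion point of the Jacobian which tends to zero, so it is zero. This contradicts $g\geq1$. \opensquare

\subsection{All rational first integrals}

\begin{thm}\label{thm3}
Assume (\ref{assume2}). For all values of the parameters $c_q$, system (\ref{system}) has exactly $N-g-d+1$ independent rational first integrals. Every rational first integral is algebraic over those of theorem \ref{thm2}. The coefficients of the spectral curve contain a maximal independent set of integrals if and only if $h$ divides $k+1$.
\end{thm}
\textbf{Proof.} The Zariski closure of the group generated by $\mathcal{M}$ in $\mathrm{Jac}(C_{\rm gen})$ is defined over $\mathbb{C}(W)$. By lemmas \ref{lem3} and \ref{lem4} it is the whole Jacobian. The same then holds for a very general curve $C$.

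Let $J'$ be the closure in $J$ of the group generated by $\Xi$. It maps onto $\mathrm{Jac}(C)$, so $J/J'$ is a quotient of the torus $(\mathbb{C}^*)^d/\mathbb{C}^*$. If $J'\neq J$, a nontrivial character $(m_j)$ of this torus extends to $J$. The extension of $\mathrm{Jac}(C)$ by $\mathbb{C}^*$ induced by this character has the class of $\sum m_jO_j$, up to sign \cite{Serre}. That divisor would then be principal, contrary to lemma \ref{lem5}. Hence $J'=J$.

A rational integral is invariant under translation by $\Xi$, so it is constant on very general fibres. It is therefore a function on the base of the fibration in theorem \ref{thm2}. The last assertion follows because $h-d=0$ exactly when $h$ divides $k+1$. \opensquare

The condition $k\neq lm-1$ cannot be dropped. Let $m=s$, $k=sl-1$ and $c=1$. Then $y$ has degree $sl=k+1$ on $C$, so all zeros of $y-1$ are at the points $O_j$. The divisor of $x^s(y-1)^\nu$ is
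\[
s(h+l\nu)\left(\frac{1}{d}\sum_jO_j-\frac{1}{d'}\sum_jR_j\right).
\]
Hence $\mathcal{M}|_C$ is torsion, and there are at least $g$ further integrals.

\subsection{Examples}

\subsubsection{One-field equations}
For $h=n=l=1$ and types I and II, formula (\ref{genus}) says that $s+k$ is $2g+1$ or $2g+2$. This agrees with the curves in \cite{Svinin1}. For $(h,n,l,k)=(1,2,1,1)$ it gives $g=1$ when $m=2$ and $g=2$ when $m=-3$. These are the genera of the two examples in \cite{Svinin2}.

\subsubsection{The lattice $(l+1)$-KdV hierarchy}
Let $h=n=\varepsilon=1$. The constraints for this hierarchy have
\[
N=l(s+k),\qquad 2g=l(s+k-1)+1-\gcd(l+1,k+m).
\]
They are linearized on ordinary Jacobians. Under (\ref{assume2}) the spectral curve gives all $N-g$ integrals.

\subsubsection{Integrals missed by the spectral curve}
System (\ref{example}) is of type I, with $L=\Lambda^3+u_1\Lambda^4+u_2\Lambda^5$, $s=2$ and $k=1$. Here $d=e=d'=1$, $\delta=3$, $N=14$ and $g=5$. The curve gives $g+\delta-1=7$ integrals. The symmetric functions of $v_2(0)$, $v_2(1)$, $v_2(2)$ give $h-d=2$ more. By theorem \ref{thm3} there are no others.

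\subsection{Bibliographical remarks}

Lemma \ref{lem3} is a weak form of the theorem of Severi and Zariski on correspondences of a general curve in a linear system, for which see \cite{CvdG}. The use of the incidence variety in lemma \ref{lem4} is standard in results of Franchetta type, such as \cite{Woolf}. We have given proofs because the linear system $|\Gamma|$ need not be very ample.

\section{Discussion}

Under (\ref{assume}), the systems of \cite{Svinin1} are integrable in the algebro-geometric sense: the number of integrals is complementary to the dimension of the commutative groups on which the motion is linear. We have not constructed an invariant Poisson bracket for fixed $c_q$, and we make no claim of Liouville integrability.

Theorem \ref{thm3} does not cover $l=1$, $g=0$ or $k=lm-1$, although theorems \ref{thm1} and \ref{thm2} do. It also remains to decide which systems in the excluded subfamily $n=1$, $h=l$ of type IV have finite order.

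\end{document}
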